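\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{A short proof of the correspondence between the matrix KP hierarchy
and the spin Calogero-Moser hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Pashkov and Zabrodin:
poles and residues of rational solutions to the matrix KP hierarchy evolve in
each time $t_m$ according to the Hamiltonian $\tr L^m$ of the spin
Calogero-Moser system. The poles are analysed only at the initial moment.
Two commutators then give the Baker-Akhiezer function at all times, and all
the Hamiltonian equations are read off from a single differential.
\end{abstract}

\section{Introduction}

Airault, McKean and Moser \cite{AMM77} noticed that poles of rational solutions
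to the Korteweg-de Vries equation behave as particles of the Calogero-Moser
system \cite{Calogero71,Moser75}. The same is true for the
Kadomtsev-Petviashvili (KP) equation in the time $t_2$
\cite{Krichever78,CC77}. Shiota \cite{Shiota94} carried this over to the whole
KP hierarchy by matching each higher time with a higher Calogero-Moser
Hamiltonian.

For the $N\times N$ matrix KP equation the particles acquire spin
\cite{KBBT95}, and one meets the system of Gibbons and Hermsen \cite{GH84}. Its
variables are coordinates $x_i$, momenta $p_i$ and $N$-component columns
${\bf a}_i$, ${\bf b}_i$, where $i=1,\ldots ,n$. The non-zero Poisson brackets
are $\{x_i,p_i\}=\{a_i^{\alpha},b_i^{\alpha}\}=1$. The Lax matrix and the
Hamiltonians are
\beq\label{lax}
L_{ii}=-p_i,\qquad
L_{ik}=-\frac{{\bf b}_i^T{\bf a}_k}{x_i-x_k}\quad (i\neq k),\qquad
H_m=\tr L^m .
\eeq
Pashkov and Zabrodin \cite{PZ18} obtained the matrix version of Shiota's
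result. We state it as follows; the function $w^{(1)}$ and the rational
solutions are defined in sections 2.1 and 3.1.

\noindent
{\bf Theorem.} {\it Consider a rational solution to the matrix KP hierarchy
with distinct poles $x_i$, and put $p_i=\frac12\p_{t_2}x_i$. The residue of
$w^{(1)}$ at $x_i$ has the form $-{\bf a}_i{\bf b}_i^T$ with
${\bf b}_i^T{\bf a}_i=1$. For every $m\geq 1$, with a suitable normalization of
these vectors,}
\beq\label{ham}
\p_{t_m}x_i=\frac{\p H_m}{\p p_i},\quad
\p_{t_m}p_i=-\frac{\p H_m}{\p x_i},\quad
\p_{t_m}a_i^{\alpha}=\frac{\p H_m}{\p b_i^{\alpha}},\quad
\p_{t_m}b_i^{\alpha}=-\frac{\p H_m}{\p a_i^{\alpha}}.
\eeq

A normalization has to be chosen because the residue fixes the vectors only up
to rescalings ${\bf a}_i\to h_i^{-1}{\bf a}_i$, ${\bf b}_i\to h_i{\bf b}_i$.
These do not affect $x_i$, $p_i$, ${\bf a}_i{\bf b}_i^T$ or $H_m$. Thus the
theorem describes the evolution of the poles and residues in all the times
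simultaneously.

The proof in \cite{PZ18} follows Shiota's scheme. The rank of the residues is
found from Hirota equations, and the $t_2$-dynamics from the linear problems for
the Baker-Akhiezer function and its adjoint. The groups of equations in
(\ref{ham}) are then extracted one by one from the bilinear identity.
Trigonometric and elliptic versions are given in \cite{PrZ20,PrZ21}. A geometric
treatment, which also covers collisions and rests on ${\cal D}$-bundles and the
Fourier-Mukai transform, is due to Ben-Zvi and Nevins \cite{BZN11}. In the
opposite direction, solutions can be built from Calogero-Moser data by Wilson's
formula \cite{W98,W09}. In the matrix case this formula was verified by
Bergvelt, Gekhtman and Kasman \cite{BGK09}, who use the generalized eigenspaces
of $L$ and distributions in the spectral parameter. Chalykh and Silantyev
\cite{CS17} verified it, for a more general hierarchy, by a calculation with
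pseudo-differential operators.

The proof in this note has three steps. The two leading poles in the
$t_2$-problem show that Wilson's formula holds at the initial moment. Two
commutators show that this formula solves all the linear problems, so by
uniqueness it holds at all times. Finally, one evaluation of $dH_m$ gives all
of (\ref{ham}). We need no Hirota equations, no adjoint function, no
pseudo-differential calculus and no separate derivation of the $t_2$-dynamics.

Several ingredients are borrowed. The substitution of a pole ansatz into the
linear problem is Krichever's method \cite{Krichever78,KBBT95}. Projectors at
the poles are familiar from the study of matrix Schr\"odinger operators
\cite{GV98}. The second step is in the spirit of binary Darboux transformations
\cite{MS91}, and the third is a form of the projection method
\cite{KKS78,OP81,GH84}. Our contribution is the reduction to one moment of time
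and the short form of the three steps. No result of the papers just mentioned
is assumed.

Section 2 recalls the definition of the hierarchy. Sections 3.1--3.3 contain
the three steps, and section 3.4 contains two remarks which are not needed for
the proof.

\section{The matrix KP hierarchy}

\subsection{The Baker-Akhiezer function and the linear problems}

Let ${\bf t}=(t_1,t_2,\ldots )$ be the times, and write $\p_m=\p_{t_m}$. The
Baker-Akhiezer function is a formal series with $N\times N$ matrix coefficients,
\beq\label{ba}
\Psi =\Bigl (I+\sum_{k\geq 1}w^{(k)}(x,{\bf t})z^{-k}\Bigr )e^{\theta},
\qquad \theta =xz+\sum_{k\geq 1}t_kz^k .
\eeq
It is a solution to the matrix KP hierarchy if
\beq\label{lin}
\p_m\Psi =D_m\Psi ,\qquad m\geq 1,
\eeq
for some matrix differential operators $D_m$ in $x$ which do not depend on $z$.
We work near a point in the space of times, which we take as the origin. The
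dependence on any finite set of times is assumed to be analytic (formal power
series would do equally well).

Divide (\ref{lin}) by $e^{\theta}$ and compare powers of $z$. The non-negative
powers show that $D_m=\p_x^m+\ldots$ and determine its coefficients, one after
another, as universal polynomials in the $w^{(k)}$ and their $x$-derivatives.
For example,
\beq\label{d2}
D_2=\p_x^2-2\p_xw^{(1)} .
\eeq
The negative powers then express each $\p_mw^{(k)}$ as a universal polynomial of
the same kind; these are the Sato equations. By iteration, all Taylor
coefficients of $w^{(k)}$ in ${\bf t}$ are determined by the initial data. This
gives the usual uniqueness property: {\it two solutions of the form
{\rm (\ref{ba})} which coincide at ${\bf t}=0$ are equal.}

\subsection{The tau-function}

In the bilinear formalism one starts from the tau-functions
$\tau_{\alpha\beta}$ of the $N$-component KP hierarchy, with
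$\tau_{\alpha\alpha}=\tau$. They depend on times $t_{\alpha ,k}$, and
$\p_x=\sum_{\alpha}\p_{t_{\alpha ,1}}$. One sets
\beq\label{tau}
\Psi_{\alpha\beta}=\epsilon_{\alpha\beta}\,
\frac{\tau_{\alpha\beta}({\bf t}-[z^{-1}]_{\beta})}{\tau ({\bf t})}\,
z^{\delta_{\alpha\beta}-1}e^{\theta}
\qquad \mbox{at $t_{\alpha ,k}=t_k$}.
\eeq
Here $\epsilon_{\alpha\beta}=1$ for $\alpha\leq\beta$ and $-1$ otherwise, and the
shift subtracts $z^{-k}/k$ from each $t_{\beta ,k}$. It is standard that this
function satisfies (\ref{lin}), see \cite{DJKM81,Teo11}.

We use only two features of (\ref{tau}). First, the entries of $\tau w^{(k)}$ are
linear combinations of derivatives of tau-functions, so they have no poles in
$x$. Second, $w^{(1)}_{\alpha\alpha}=-\p_{t_{\alpha ,1}}\log\tau$, so
\beq\label{trace}
\tr w^{(1)}=-\p_x\log\tau .
\eeq

\section{Rational solutions to the matrix KP hierarchy}

\subsection{The Baker-Akhiezer function at the initial moment}

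By a rational solution we mean one for which
$\tau ={\rm const}\cdot e^{\kappa x}\prod_{i=1}^n(x-x_i({\bf t}))$, with distinct
roots, and the $w^{(k)}$ are rational in $x$ and bounded as $x\to\infty$. By
section 2.2, the poles are simple and
\beq\label{poles}
\Psi =\Bigl (\Phi_0+\sum_{i=1}^n\frac{\Phi_i}{x-x_i}\Bigr )e^{\theta},
\qquad \Phi_i=-S_iz^{-1}+O(z^{-2}),\qquad \tr S_i=1 .
\eeq
Here $\Phi_0=I+O(z^{-1})$ and $\Phi_i$ do not depend on $x$, and $-S_i$ is the
residue of $w^{(1)}$ at $x_i$. (The ansatz of \cite{PZ18} is the case
$\Phi_0=I$.) Multiplication of $\Psi$ from the right by a series $I+O(z^{-1})$
with constant coefficients preserves (\ref{lin}), $x_i$ and $S_i$. We may
therefore assume that $\Phi_0=I$ at ${\bf t}=0$.

By (\ref{d2}), the $t_2$-problem for $\chi =\Psi e^{-\theta}$ reads
$$
\p_2\chi =\p_x^2\chi +2z\p_x\chi -2\sum_{k}\frac{S_k}{(x-x_k)^2}\,\chi .
$$
Put ${\bf t}=0$ and recall that $\p_2x_i=2p_i$. The poles of orders three and two
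at $x=x_i$ give
\beq\label{two}
S_i\Phi_i=\Phi_i,\qquad
(z+p_i)\Phi_i+S_i\sum_{k\neq i}\frac{\Phi_k}{x_i-x_k}=-S_i .
\eeq
The coefficient of $z^{-1}$ in the first equation is $S_i^2=S_i$. A projector of
trace one has rank one, so
$$
S_i={\bf a}_i{\bf b}_i^T,\qquad {\bf b}_i^T{\bf a}_i=1,\qquad
\Phi_i={\bf a}_i{\bf c}_i^T,\quad\mbox{where }{\bf c}_i^T={\bf b}_i^T\Phi_i .
$$
Let $X={\rm diag}\,(x_1,\ldots ,x_n)$. Let $A$ be the $N\times n$ matrix with
columns ${\bf a}_i$, and let $B$, $C$ be the $n\times N$ matrices with rows
${\bf b}_i^T$, ${\bf c}_i^T$. Multiplied by ${\bf b}_i^T$ from the left, the
second equation in (\ref{two}) becomes $(z-L)C=-B$, with $L$ as in (\ref{lax}).
Marking the values at ${\bf t}=0$ by the subscript $0$, we obtain
\beq\label{init}
\Psi \bigr |_{{\bf t}=0}=
\Bigl (I-A_0(x-X_0)^{-1}(z-L_0)^{-1}B_0\Bigr )e^{xz},
\eeq
where $(z-L_0)^{-1}$ is expanded in powers of $z^{-1}$.

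Note also that the off-diagonal part of (\ref{lax}) and the constraints
${\bf b}_i^T{\bf a}_i=1$ are together equivalent to the matrix relation
\beq\label{comm}
[L,X]=BA-I .
\eeq

\subsection{The Baker-Akhiezer function at all times}

We claim that the whole evolution consists in replacing $xz$ by $\theta$ and
$X_0$ by
$$
Y({\bf t})=X_0-\sum_{m\geq 1}m\,t_mL_0^{m-1}
$$
in (\ref{init}). Denote the function obtained in this way by $\tilde\Psi$, so
that
$$
\tilde\Psi =e^{\theta}I-A_0\phi ,\qquad \mbox{where}\quad
(x-Y)\phi =e^{\theta}(z-L_0)^{-1}B_0 .
$$
The right hand side of the last equation is sent to $e^{\theta}B_0$ by
$\p_x-L_0$, and to zero by $\p_m-\p_x^m$. On the left hand side we move these two
operators through $x-Y$. Since $[L_0,Y]=[L_0,X_0]=B_0A_0-I$, the commutators are
$$
[\p_x-L_0,\,x-Y]=B_0A_0,\qquad
[\p_m-\p_x^m,\,x-Y]=m(L_0^{m-1}-\p_x^{m-1}).
$$
Therefore
\begin{align}
(x-Y)(\p_x-L_0)\phi &=B_0\tilde\Psi ,\label{f1}\\
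(x-Y)(\p_m-\p_x^m)\phi &=m(\p_x^{m-1}-L_0^{m-1})\phi .\label{f2}
\end{align}
The operator $\p_x^{m-1}-L_0^{m-1}$ is divisible by $\p_x-L_0$, so (\ref{f1})
expresses the right hand side of (\ref{f2}) through $\tilde\Psi$. We get
$$
(\p_m-\p_x^m)\tilde\Psi =-A_0(\p_m-\p_x^m)\phi =
-mA_0(x-Y)^{-1}\sum_{j=0}^{m-2}L_0^j\,\p_x^{m-2-j}
\Bigl ((x-Y)^{-1}B_0\tilde\Psi \Bigr ),
$$
the sum being empty for $m=1$. This is a linear problem of the form (\ref{lin}).

Thus $\tilde\Psi$ is a solution to the hierarchy. By (\ref{init}) it coincides
with $\Psi$ at ${\bf t}=0$, so $\Psi =\tilde\Psi$ by the uniqueness property of
section 2.1. In particular,
\beq\label{w1}
w^{(1)}=-A_0\bigl (x-Y({\bf t})\bigr )^{-1}B_0 .
\eeq

\subsection{Dynamics in the higher times}

For small ${\bf t}$ the eigenvalues of $Y$ are distinct. Choose an analytic
matrix $g({\bf t})$ with $g(0)=I$ which diagonalizes $Y$, and extend $X,L,A,B$ to
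non-zero times by
$$
X=gYg^{-1},\qquad L=gL_0g^{-1},\qquad A=A_0g^{-1},\qquad B=gB_0 .
$$
Relation (\ref{comm}) remains valid. By (\ref{w1}), $w^{(1)}=-A(x-X)^{-1}B$.
Hence the diagonal entries of $X$ are the poles $x_i({\bf t})$. The columns of
$A$ and the rows of $B$ give the residues $-{\bf a}_i{\bf b}_i^T$, with
${\bf b}_i^T{\bf a}_i=1$. Differentiating the definitions and putting
$M=(\p_mg)g^{-1}$, we find
\beq\label{flow}
\p_mX=[M,X]-mL^{m-1},\quad \p_mL=[M,L],\quad \p_mA=-AM,\quad \p_mB=MB .
\eeq
At $m=2$ the diagonal part of the first equation says that $L_{ii}=-p_i$.
Together with (\ref{comm}), this shows that $L$ is the Lax matrix (\ref{lax}) at
all times.

Now fix $m$. We may replace $g$ by $hg$ with any invertible diagonal $h$. This
rescales the vectors ${\bf a}_i$, ${\bf b}_i$ and adds $\p_m\log h_{ii}$ to
$M_{ii}$. After one integration in $t_m$ we can therefore assume that {\it the
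diagonal of $M$ is zero}. This is the normalization meant in the theorem.

It remains to compute the differential of $H_m$ at a point of our trajectory,
treating all the $x_i,p_i,a_i^{\alpha},b_i^{\alpha}$ as independent variables. By
the first equation in (\ref{flow}),
$$
dH_m=\tr \bigl (mL^{m-1}dL\bigr )=
-\tr \bigl (\p_mX\,dL\bigr )+\tr \bigl (M[X,dL]\bigr ).
$$
By the definition (\ref{lax}), the off-diagonal entries of $[L,X]$ and $BA$
coincide identically, whether or not the constraints hold. So the off-diagonal
entries of $[X,dL]$ are those of $[L,dX]-dB\,A-B\,dA$. Only these entries
contribute to the trace with $M$, and thus
$$
\tr \bigl (M[X,dL]\bigr )=
\tr \bigl ([M,L]\,dX\bigr )-\tr \bigl (AM\,dB\bigr )-\tr \bigl (MB\,dA\bigr ).
$$
Inserting the other three equations in (\ref{flow}) and $L_{ii}=-p_i$, we arrive
at
$$
dH_m=\sum_{i=1}^n\Bigl (\p_mx_i\,dp_i-\p_mp_i\,dx_i
+\p_m{\bf a}_i^T\,d{\bf b}_i-\p_m{\bf b}_i^T\,d{\bf a}_i\Bigr ).
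$$
This is exactly the system (\ref{ham}), and the theorem is proved.

\subsection{Two remarks}

{\it The converse.} The verification that $\tilde\Psi$ is a solution used only
relation (\ref{comm}). Hence any initial data with distinct $x_i$ and
${\bf b}_i^T{\bf a}_i=1$ come from a solution. The solutions of the form
(\ref{poles}) with $\Phi_0=I$ are thus in one-to-one correspondence with such
data, taken up to rescalings and permutations. We have also obtained
$\prod_i(x-x_i({\bf t}))=\det (x-Y({\bf t}))$, the matrix counterpart of Shiota's
formula \cite{Shiota94}.

\noindent
{\it The normalization has to depend on $m$.} Write $M_m=(\p_mg)g^{-1}$. In an
arbitrary normalization the last two equations in (\ref{ham}) acquire the terms
$-(M_m)_{ii}a_i^{\alpha}$ and $(M_m)_{ii}b_i^{\alpha}$; such multipliers appear
explicitly in \cite{PrZ20}. Suppose they vanish both for $m=2$ and for $m=3$.
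Then the identity $\p_2M_3-\p_3M_2=[M_2,M_3]$ forces $[M_2,M_3]_{11}=0$. On the
other hand, (\ref{flow}) gives $(M_m)_{ik}=-m(L^{m-1})_{ik}/(x_i-x_k)$ for
$i\neq k$. For $N=1$, $n=3$, $a_i=b_i=1$, $p_i=0$ and $(x_1,x_2,x_3)=(0,1,2)$
this yields $[M_2,M_3]_{11}=9/2$. So in general no single normalization serves
all the times, and the spin equations of \cite{PZ18} have to be understood as in
the theorem above.

\end{document}
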